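\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\e}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\eop}{\hfill$\square$\medskip}

\title{The Casimir energy of a conducting shell:\\ finiteness, and stability of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a perfectly conducting shell of class $C^{1,\alpha}$ has a finite electromagnetic Casimir energy if and only if it is of Sobolev class $H^{5/2}$. In particular, bounded curvature is neither necessary nor sufficient. As an application we prove that the sphere is a strict local minimizer of the Casimir energy among shells of given volume, or of given area.
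\end{abstract}

\section{Introduction}

A thin, perfectly conducting shell $\Sigma$ changes the zero-point energy of the electromagnetic field by an amount which is finite if the shell is smooth \cite{BD2,BGH}. This amount is a non-local functional of the shape. We answer two basic questions about it: for which shells it is finite, and whether the sphere, whose energy was computed by Boyer \cite{B}, is stable against deformations. Both answers start from the same observation. Up to terms of fourth order in the oscillation of the normal $n$, the energy is a positive multiple of
\[
\int_\Sigma\int_\Sigma\frac{\bigl((n(x)+n(x'))\cdot(x-x')\bigr)^2}{|x-x'|^7}\,\ud x\,\ud x'\;.
\]
This integral vanishes on spheres and behaves like the square of an $H^{5/2}$-norm. The observation is made precise in Sect.~\ref{proofs} and applied to the sphere in Sect.~\ref{sphere}. An appendix contains the one explicit computation that is needed, which concerns spheroids.\\

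Let $\Omega\subset\R^3$ be a bounded domain whose boundary $\Sigma$ is of class $C^{1,\alpha}$ for some $0<\alpha<1$, and let $\Omega_0\supset\overline\Omega$ be a ball centered at the origin. For an open set $D$, let $H_0(\rot,D)$ be the closure of the test fields in the graph norm of $\rot$, and let $H_D$ be the operator $\rot\rot$ on $L^2(D,\mathbb{C}^3)$ with this form domain. Its boundary condition is that of an ideal conductor. We denote the non-zero eigenvalues by $\omega_k^2$ for $D=\Omega_0\setminus\Sigma$ and by $(\omega_k^0)^2$ for $D=\Omega_0$, and abbreviate
\[
\sum\nolimits^* F(\omega)=\sum_kF(\omega_k)-\sum_kF(\omega_k^0)\;.
\]
Following \cite{BGH}, the Casimir energy is defined by mode summation:
\[
E_\ve=\frac12\sum\nolimits^*\omega\,\chi(\ve\omega)\;,\qquad
E(\Sigma,\Omega_0)=\lim_{\ve\downarrow0}E_\ve\;,\qquad
E_C=\lim_{\Omega_0\uparrow\R^3}E(\Sigma,\Omega_0)\;,
\]
with regulator $\chi(t)=\e^{-t^2}$ or $\chi(t)=\e^{-t}$. We say that $\Sigma$ is of class $H^r$ if it is locally the graph of a function in the Sobolev space $H^r(\R^2)$.

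\begin{theorem}\label{t1}
Let $\Sigma$ be of class $C^{1,\alpha}$ for some $\alpha>0$, and fix $\Omega_0$. If $\Sigma$ is of class $H^{5/2}$, then $E(\Sigma,\Omega_0)$ exists, is finite, and is the same for both regulators. Otherwise $\limsup_{\ve\downarrow0}E_\ve=+\infty$.
\end{theorem}

Since $H^{5/2}\subset C^{1,1/2}$, the first statement covers all shells of class $H^{5/2}$. These may have unbounded curvature, as the graph of $|u|^\beta$ with $3/2<\beta<2$ shows. On the other hand, a function which jumps across a curve is not in $H^{1/2}$. The Casimir energy of a cylinder closed by two hemispheres therefore diverges.

To state the second result, let $\Sigma(h)=\{(1+h(x))x\mid x\in\Sp\}$, let $\Omega(h)$ be the domain it bounds, and let $E_C(h)$ be its Casimir energy.

\begin{theorem}\label{t2}
For each $0<\alpha<1$ there are $\delta,c>0$ such that $E_C(h)$ exists for all real $h\in H^{5/2}(\Sp)$ with $\|h\|_{C^{1,\alpha}}\le\delta$. We have $E_C(0)>0$. If moreover $\Omega(h)$ has the volume and the barycenter of the unit ball, then
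\[
c\,\|h\|_{H^{5/2}}^2\le E_C(h)-E_C(0)\le c^{-1}\|h\|_{H^{5/2}}^2\;.
\]
\end{theorem}

Thus, among nearly spherical shells of given volume, only the spheres have least energy. By scaling and the isoperimetric inequality the same holds at given area. One should not expect a global statement, since negative energies have been found numerically for other shapes \cite{SK}.

Finiteness was obtained in \cite{BD2} from a multiple scattering expansion, and in \cite{BGH}, for $C^\infty$ shells, from the heat kernel coefficients. The criterion usually quoted is that the curvature be bounded \cite{BD3,SK}. On that basis numerical values are given in \cite{SK} for the capped cylinder and for two disks joined by part of a torus; by Theorem~\ref{t1} both energies diverge. Edges, which our hypothesis excludes, are discussed in \cite{BD2,BD3}, and heat kernel coefficients of special piecewise smooth boundaries in \cite{NPD}. The value $E_C(0)\approx0.04618$ is known numerically \cite{B,MDS}. Whether deforming the sphere into a spheroid raises or lowers the energy was asked in \cite{KS}, and Monte Carlo values for some spheroids are found in \cite{SK}. For the circular cylinder, in contrast, numerical work indicates an instability \cite{SWK}. We know of no earlier proof of stability for the sphere, even within the family of spheroids.

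Our starting point is the expansion of \cite{BD1,BD2}, of which we give a proof. The idea of reading off Sobolev regularity from a positive quadratic term in a trace appears, for potentials, in \cite{SZ}. Theorem~\ref{t2} has the form of Fuglede's inequality for the perimeter \cite{F}.

\section{Proofs}\label{proofs}

In this section we prove Theorem~\ref{t1}. Let $S$ be the boundary, of class $C^{1,\alpha}$, of a bounded open set, with outward normal $n$. We shall need $S=\Sigma$, $S=\p\Omega_0$ and $S=S_1:=\p(\Omega_0\setminus\overline\Omega)$. For $x,x'\in S$ with normals $n,n'$ we set
\begin{gather*}
\rho=|x-x'|\;,\qquad e=(x-x')/\rho\;,\qquad a=n\cdot e\;,\qquad b=n'\cdot e\;,\\
q=|a|+|b|+|n-n'|\le C\rho^\alpha\;,\qquad I(s)=\iint(a+b)^2\rho^{s-4}\;.
\end{gather*}
Double integrals are over $S\times S$. The spectral parameter is $\mu=y^2$, where $y$ ranges over a sector $|\arg y|\le\theta$ with arbitrary $\theta<\pi/2$. Constants may depend on $\theta$. Primes on operators denote derivatives in $\mu$, and $\|\cdot\|_p$ is the norm of the Schatten class $\mathfrak S_p$.

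\step{Multiple scattering.} Let $G=(-\Delta+\mu)^{-1}$ on $\R^3$ and $\iota j=j\delta_S$. The magnetic dipole operator $Kj=2n\times\rot G\iota j$ (direct value on $S$), extended by zero to normal fields, has the kernel
\begin{equation}\label{K}
K(x,x')=2\rho\,\varphi(\rho)\,(a-e\otimes n)(1-n'\otimes n')\;,\qquad
\varphi(\rho)=\frac{(1+y\rho)\e^{-y\rho}}{4\pi\rho^3}\;.
\end{equation}
Since $\p_\mu\varphi=-\e^{-y\rho}/8\pi\rho$, we have
\begin{equation}\label{Kb}
|K(x,x')|\le Cq\rho^{-2}\e^{-c|y|\rho}\;,\qquad |K'(x,x')|\le Cq\,\e^{-c|y|\rho}\;.
\end{equation}
The integral of the first bound over either variable is $O(|y|^{-\alpha})$. Hence the series
\[
\Psi^S=\sum_{m=1}^\infty\Psi^S_{2m}\;,\qquad\Psi^S_{2m}=-\mu\Tr(K'K^{2m-1})\;,
\]
converges for large $|y|$, the traces being understood as cyclic integrals of kernels. It is unchanged if $n$ is reversed. From $\tr K(x,x')K(x',x)=-8\rho^2\varphi^2ab$ we get
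\begin{equation}\label{psi2}
\Psi_2^S=-\frac{y^2}{4\pi^2}\iint\frac{ab}{\rho^2}\,(1+y\rho)\e^{-2y\rho}\;.
\end{equation}

\begin{lemma}\label{l1}
For large $|y|$,
\begin{equation}\label{W}
W(\mu):=\sum\nolimits^*\frac{6\omega^2}{(\omega^2+\mu)^4}=\p_\mu^3\bigl(\Psi^{S_1}-\Psi^{\p\Omega_0}\bigr)\;.
\end{equation}
\end{lemma}

\pf By analyticity we may take $\mu>0$. Let $S$ first be smooth. Let $\X^k$ be the space of tangential fields $j$ with $j,\dive j\in H^{k-1/2}(S)$, and $\X=\X^0$. We recall some standard facts, see \cite{N}, Ch.~5. The trace $\tau u=n\times u$ maps $H(\rot,\R^3)$ onto $\X$ with kernel $H_0(\rot,\R^3\setminus S)$, and $\iota$ maps $\X$ isomorphically onto the annihilator of this kernel. Hence, with
\[
R_0=(H_{\R^3}+\mu)^{-1}=(1-\mu^{-1}\nabla\dive)G\;,\qquad R=(H_{\R^3\setminus S}+\mu)^{-1}\;,
\]
the operator $V=\tau R_0\iota$ is invertible on $\X$ and $R-R_0=-R_0\iota V^{-1}\tau R_0$. It satisfies Calder\'on's identity $4\mu V^2=K^2-1$.

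Call a smooth family $T(\mu)$ of bounded operators admissible if its $k$-th derivative is in $\mathfrak S_{\max(1,3/k)}$ for all $k\ge1$. By Leibniz' rule and H\"older's inequality, products, inverses and derivatives of admissible families are admissible, and $\Tr(T_1T_2)'''=\Tr(T_2T_1)'''$. Therefore
\[
\mathcal L(T)=\Tr(\mu T^{-1}T')'''
\]
satisfies $\mathcal L(T_1T_2)=\mathcal L(T_1)+\mathcal L(T_2)$ for invertible admissible families.

Let $P_0,P_1$ be the Hodge projections of $\X$ onto divergence free fields and onto gradients, and set $U_1=P_0+\mu P_1$, $U_2=\mu P_0+P_1$. Then $U_1U_2=\mu$, $\dive U_1=\mu\dive$ and $U_2\tau\nabla=\mu\tau\nabla$. The factor $\mu^{-1}$ in $R_0$ thus disappears from the families $\mu R_0\iota$, $\mu\tau R_0$ and
\begin{align*}
R_0\iota U_1&=G\iota U_1-\nabla G\iota\dive\;,& VU_1&=\tau G\iota U_1-\tau\nabla G\iota\dive\;,\\
U_2\tau R_0&=U_2\tau G-\tau\nabla\dive G\;,& U_2V&=U_2\tau G\iota-\tau\nabla G\iota\dive\;.
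\end{align*}
The $k$-th derivative of each of them factors through $\X^k\subset\X$ or $\X\subset\X^{-k}$. This follows from $G'=-G^2$, the trace theorem, the inclusion $P_1\X\subset H^{1/2}$, and the fact that the restriction of $G^k\iota$ to $S$ has order $1-2k$. These embeddings are in $\mathfrak S_p$ for $p>2/k$, so all six families are admissible.

Now $\mu(R-R_0)=-(R_0\iota U_1)(VU_1)^{-1}(\mu\tau R_0)$. Using cyclicity, $V'=-\tau R_0^2\iota$, and the fact that $\mu U_1^{-1}U_1'=P_1$ is constant, we obtain
\[
\Tr\bigl(\mu(R-R_0)\bigr)'''=\Tr\bigl(\mu(VU_1)^{-1}V'U_1\bigr)'''=\mathcal L(VU_1)\;.
\]
The factorization $-(\mu R_0\iota)(U_2V)^{-1}(U_2\tau R_0)$ shows in the same way that this equals $\mathcal L(U_2V)$. Since $4(VU_1)(U_2V)=K^2-1$,
\[
\Tr\bigl(\mu(R-R_0)\bigr)'''=\tfrac12\mathcal L(1-K^2)=\p_\mu^3\Psi^S\;.
\]
In the last step we used that $(1-K^2)^{-1}(K^2)'$ is pseudodifferential of order $-4$. Its traces on $\X$ and on $L^2$ agree, because both can be computed in an eigenbasis of the Hodge Laplacian of $S$. Subtracting the results for $S_1$ and $\p\Omega_0$ removes the exterior of $\Omega_0$ and gives (\ref{W}).

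In general, mollification provides diffeomorphisms $\Phi_j$, equal to the identity near $\p\Omega_0$, bounded in $C^{1,\alpha}$ and tending to the identity in $C^1$, such that $\Phi_j(\Sigma)$ is smooth. The $\omega_k^2$ are the min-max values of $\|\rot u\|^2/\operatorname{dist}(u,\ker\rot)^2$, and the pull-back of forms commutes with the exterior derivative. So the ratios of corresponding eigenvalues tend to $1$ uniformly in $k$. In particular the non-zero spectrum is discrete, $\omega_k\ge ck^{1/3}$, and the left side of (\ref{W}) converges. The right side does so by (\ref{Kb}), dominated convergence and Cauchy's formula.\eop

\step{Regularity.} The terms of fourth order in $q$ converge in a larger range of exponents than $I$ does.

\begin{lemma}\label{l2}
Let $S$ be of class $C^{1,\alpha}\cap H^{2-s/2}$, where $s,\sigma\in(-2,2)$ and $\sigma\ge s-2\alpha$. Then:
\begin{enumerate}
\item[(a)] $\iint_{\rho\le r}q^4\le Cr^{4-\sigma}$. If $s>0$, also $\iint_{\rho\le r}q^2\le Cr^{4-s}$.
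\item[(b)] For $\sigma<t<2$, $I(t)$ is finite if and only if $S$ is of class $H^{2-t/2}$.
\item[(c)] $\Psi^S-\Psi_2^S=O(|y|^\sigma)$ as $|y|\to\infty$.
\end{enumerate}
\end{lemma}

\pf (a) Let $\xi$ be a local parametrization, cut off outside the patch considered, and let $M$ be its norm in $H^{2-s/2}$. For $x=\xi(u)$, $x'=\xi(u+z)$ we have $\rho\asymp|z|$ and $q\le C\tilde q$, where
\[
\tilde q=|D\xi(u+z)-D\xi(u)|+\int_0^1|D\xi(u+tz)-D\xi(u)|\,\ud t\;.
\]
The Littlewood-Paley pieces $F_j$ of $D\xi$ satisfy
\[
\|F_j\|_{L^4}^4\le\|F_j\|_{L^\infty}^2\|F_j\|_{L^2}^2\le CM^2\,2^{-j(2-\sigma)}\;.
\]
Since $0<(2-\sigma)/4<1$, this implies $\int\tilde q^4\ud u\le CM^2|z|^{2-\sigma}$. For $s>0$, $D\xi\in H^{1-s/2}$ implies $\int\tilde q^2\ud u\le C|z|^{2-s}$. It remains to integrate over $z$.

(b) Let $T_zg(u)=2(g(u+z)-g(u))-(Dg(u+z)+Dg(u))z$. Since normals annihilate tangent vectors,
\begin{equation}\label{T}
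2(n+n')\cdot(x'-x)=(n+n')\cdot T_z\xi-(n'-n)\cdot\bigl(D\xi(u+z)-D\xi(u)\bigr)z\;.
\end{equation}
The last term is $O(|z|\tilde q^2)$, and by (a) it does not affect the convergence of $I(t)$. For a graph, $\xi=(u,g(u))$, the other term is comparable to $T_zg$ in modulus. So $I(t)<\infty$ if and only if $|T_zg|^2|z|^{t-6}$ is locally integrable in each chart. For a smooth cutoff $\eta$,
\[
T_z(\eta g)=\eta\,T_zg+O(|z|^2\tilde q+|z|^3)\;,
\]
as one sees by subtracting from $g$ its affine interpolant on the segment $[u,u+z]$. This error is harmless too, because $|z|^2\tilde q^2\le\tilde q^4+|z|^4$. Finally, the symbol of $T_z$ has modulus $4|\sin w-w\cos w|$ with $w=k\cdot z/2$. Thus, by Plancherel's theorem,
\begin{equation}\label{Pl}
\int_{\R^2}\int_{\R^2}|T_z(\eta g)|^2|z|^{t-6}\ud u\,\ud z=c_t\int|k|^{4-t}|\widehat{\eta g}(k)|^2\ud k\;,
\end{equation}
with $0<c_t<\infty$ for $-2<t<2$.

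(c) Let first $s>0$. In the cyclic integral for $\Psi_{2m}$, label by $0$ the edge carrying $K'$ and by $j$ the longest of the other edges. Then $\rho_0\le2m\rho_j$, whence
\[
q_0q_j\rho_j^{-2}\le4m^2q_0^2\rho_0^{-2}+q_j^2\rho_j^{-2}\;.
\]
In either term one of the two edges has dropped out, and the other $2m-2$ edges can be integrated successively. By (\ref{Kb}) and (a),
\[
|\Psi_{2m}|\le C^m|y|^{2-(2m-2)\alpha}\iint q^2\rho^{-2}\e^{-c|y|\rho}\le C^m|y|^{s-(2m-2)\alpha}\;,
\]
and we sum over $m\ge2$.

If $s\le0$ we may assume $\sigma<0$. A kernel $T$ bounded by $qr^{-2}1_{\rho\le r}$ satisfies $\|T\|_4^4\le Cr^{-4}\iint_{\rho\le r}q^4$, as follows from $q_1q_2q_3q_4\le\sum q_i^4$ in the cyclic integral for $\Tr(T^*T)^2$. Both $K$ and $\mu K'$ obey the first bound (\ref{Kb}). Summing over dyadic $r\le2\operatorname{diam}S$ we find
\begin{equation}\label{S4}
\|K\|_4+\|\mu K'\|_4\le CM^{1/2}\sum_rr^{-\sigma/4}\e^{-c|y|r}\le CM^{1/2}(1+|y|)^{\sigma/4}\;.
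\end{equation}
The claim follows, since $\Psi-\Psi_2=-\Tr\mu K'K^3(1-K^2)^{-1}$ and $\|K\|\to0$.\eop

\step{The zeta function.} From now on $I$ and all double integrals refer to $\Sigma$. Let
\[
s_*=\inf\{s>-2\mid\Sigma\text{ is of class }H^{2-s/2}\}\le2-2\alpha\;,\qquad s_1=\max(s_*-2\alpha,-2)\;,
\]
so that Lemma~\ref{l2} applies to every $\sigma\in(s_1,2)$. Set $\zeta(s)=\sum^*\omega^{-s}$ for $\re s>3$, and
\[
A(s)=\frac{2^s}{32\pi^3}\,(4-s)\,\Gamma(3-s)\,\frac{\sin(\pi s/2)}{s}\;.
\]
Note that $A>0$ on $(-2,2)$ and that $A$ grows polynomially on vertical lines.

\begin{lemma}\label{l3}
The function $\zeta$ extends holomorphically to $\re s>s_*$, and
\[
\zeta(s)=A(s)I(s)+Z(s)\;,\qquad(s_*<\re s<2)\;,
\]
where $Z$ is holomorphic in $s_1<\re s<2$. On closed substrips, $\zeta$ and $Z$ are $O(\e^{\eta|s|})$ for every $\eta>0$.
\end{lemma}

\pf For $3<\re s<6$,
\begin{equation}\label{mel}
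\zeta(s)=\frac1{\Gamma(3-\frac s2)\Gamma(1+\frac s2)}\int_0^\infty\mu^{2-s/2}\,W(\mu)\,\ud\mu\;.
\end{equation}
The function $\Psi_2^\Sigma$ is $O(|y|^2)$ at $0$ and $O(|y|^{2-2\alpha})$ at infinity, while $\Psi_2^{S_1}-\Psi_2^{\p\Omega_0}-\Psi_2^\Sigma$ decays exponentially. By Lemmas~\ref{l1}, \ref{l2} and Cauchy's estimates, $\mu^3(W-\p_\mu^3\Psi_2^\Sigma)$ is $O(|y|^2)$ at $0$ and $O(|y|^\sigma)$ at infinity, for any $\sigma>s_1$. Hence (\ref{mel}) converges for $2-2\alpha<\re s<6$, and the contribution of $W-\p_\mu^3\Psi_2^\Sigma$ is holomorphic for $s_1<\re s<2$. Rotating the contour towards $\arg\mu=\pm\pi$ gives the growth bounds for both.

For $2-2\alpha<\re s<2$, three integrations by parts and (\ref{psi2}) show that the contribution of $\p_\mu^3\Psi_2^\Sigma$ is
\begin{equation}\label{z2}
\zeta_2(s)=\frac2\pi\sin\frac{\pi s}2\int_0^\infty y^{-s-1}\Psi_2^\Sigma\,\ud y=-\frac{2s}{2-s}\,A(s)\iint ab\,\rho^{s-4}\;.
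\end{equation}
For fixed $x',n'$ the vector field
\[
x\mapsto\rho^{s-4}\Bigl(\bigl(2b+(s-6)b^3\bigr)e+(2-s)b^2n'\Bigr)
\]
is divergence free. For large $\re s$ it is $C^1$, and its flux through $\Sigma$ vanishes. We integrate this statement over $x'$, write $n\cdot n'=1-\frac12|n-n'|^2$, and use the symmetry in $x,x'$ to replace the term $b^2$ by $\frac12(a+b)^2-ab$. After analytic continuation, the resulting identity turns (\ref{z2}) into
\begin{equation}\label{key}
\zeta_2(s)=A(s)\Bigl(I(s)-\iint\Bigl(b^2|n-n'|^2+\frac{12-2s}{2-s}\,ab^3\Bigr)\rho^{s-4}\Bigr)\;.
\end{equation}
By Lemma~\ref{l2} the last integral converges for $\re s>s_1$, and $I(s)$ for $\re s>s_*$.\eop

\step{Removal of the cutoff.} Let $\tilde\chi(w)=\frac12\Gamma(w/2)$, resp. $\Gamma(w)$, be the Mellin transform of $\chi$. Let $\ud m=(a+b)^2\rho^{-5}\ud x\,\ud x'$, so that $I(s)=\int\rho^{s+1}\ud m$. By Mellin inversion and Lemma~\ref{l3},
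\begin{equation}\label{Ee}
2E_\ve=\frac1{2\pi\iu}\int_{\re s=2-\alpha}\tilde\chi(s+1)\zeta(s)\ve^{-s-1}\ud s=J(\ve)+r(\ve)\;,
\end{equation}
where $r$ is the contribution of $Z$, and
\[
J(\ve)=\int k(\rho/\ve)\,\ud m\;,\qquad k(t)=\frac1{2\pi\iu}\int_{\re s=2-\alpha}\tilde\chi(s+1)A(s)t^{s+1}\ud s\;.
\]
Shifting the contour shows that $|k(t)|\le C\min(1,t^3)$ and $k(\infty)=A(-1)$. In particular $J(\ve)=O(\ve^{-3})$. Although $k$ need not be positive,
\begin{equation}\label{kpos}
\int_0^\infty k(t)\,t^{-s-2}\ud t=\tilde\chi(s+1)A(s)>0\;,\qquad(-1<s<2)\;.
\end{equation}
Likewise $r(\ve)=O(\ve^{-\sigma-1})$ for $\max(s_1,-1)<\sigma<2$, and $r(\ve)\to Z(-1)$ as $\ve\downarrow0$ if $s_1<-1$.

If $\Sigma$ is of class $H^{5/2}$, then $s_1<-1$ and $I(-1)<\infty$. By dominated convergence,
\begin{equation}\label{Ez}
E(\Sigma,\Omega_0)=\tfrac12\bigl(A(-1)I(-1)+Z(-1)\bigr)=\tfrac12\lim_{s\downarrow-1}\zeta(s)\;.
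\end{equation}

Conversely, let $E_\ve$ be bounded above for $\ve\le1$. Suppose that $s_*>-1$, and choose $\sigma$ with $\max(s_1,-1)<\sigma<s_*$. Then $J(\ve)\le C\ve^{-\sigma-1}$ for $\ve\le1$. Consider the weights
\[
w_N(\ve)=\ve^{s_*+1}\min(\ve^{-\eta},N\ve^\eta)\;,\qquad(0<\eta<s_*-\sigma)\;.
\]
The ratio $w_N(\rho/t)/w_N(\rho)$ lies between the two values $t^{-s_*-1\pm\eta}$. For small $\eta$, (\ref{kpos}) therefore gives $\int k(\rho/\ve)w_N(\ve)\ud\ve/\ve\ge c\,w_N(\rho)$, uniformly in $\rho$ and $N$. Since $I(s_*+\eta)<\infty$, Fubini's theorem applies and yields
\[
c\int w_N(\rho)\,\ud m\le\int_0^\infty J(\ve)w_N(\ve)\frac{\ud\ve}\ve\le C\;,
\]
with $C$ independent of $N$. Letting $N\to\infty$ we get $I(s_*-\eta)<\infty$. By Lemma~\ref{l2}(b) this contradicts the definition of $s_*$.

Hence $s_*\le-1$ and $s_1<-1$, so that $J$ is bounded above. For $-1<s<0$ it follows that
\[
(s+1)\tilde\chi(s+1)A(s)I(s)=(s+1)\int_0^\infty J(\ve)\ve^s\ud\ve\le C\;.
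\]
Letting $s\downarrow-1$ we find $I(-1)<\infty$, i.e., $\Sigma$ is of class $H^{5/2}$. This proves Theorem~\ref{t1}.

\section{Application to the stability of the sphere}\label{sphere}

We now prove Theorem~\ref{t2}, assuming without loss that $\alpha<1/2$. Three facts about the unit sphere are established in the Appendix: $\|K\|\le1/3$ for $y\ge0$, the energy is positive, and so is its second derivative along spheroids of fixed volume. The main point of this section is that positivity of the second variation in all other directions follows from them, because two bumps on a conductor attract each other.

We shall use twice the following consequence of (\ref{mel}), (\ref{Ez}) and integration by parts. Suppose that $(y\p_y)^j\Xi$, $(0\le j\le4)$, is $O(\log y)$ at $0$ and $O(y^\sigma)$ at infinity, with $\sigma<-1$. Then
\begin{equation}\label{rule}
\text{a term }\p_\mu^3(\mu\p_\mu\Xi)\text{ of }W\text{ contributes }\ \frac1{2\pi}\int_0^\infty\Xi\,\ud y\ \text{ to }E(\Sigma,\Omega_0)\;.
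\end{equation}

\step{A convergent formula.} With $f(t)=-\log(1-t^2)-t^2$ we define, for $\Sigma=\Sigma(h)$,
\begin{equation}\label{cE}
\mathcal E(h)=\frac{15}{64\pi^3}\iint\frac{(a+b)^2-b^2|n-n'|^2-\frac{14}3ab^3}{\rho^5}-\frac1{4\pi}\int_0^\infty\Tr f(K)\,\ud y\;.
\end{equation}
The first term is $\frac12\zeta_2(-1)$, see (\ref{key}). We pull everything back to $\Sp$, attaching the square root of the Jacobian to both sides of $K$, and extend scalar products bilinearly. All integrands and kernels are then holomorphic in complex $h$ with $\|h\|_{C^{1,\alpha}}<\delta_0$, because $\rho/|x-x'|$ is close to $1$ for $x,x'\in\Sp$.

The bound (\ref{Kb}) persists for $y\ge0$. By Schur's test and the Schwarz lemma, $\|K\|\le1/3+C\|h\|_{C^{1,\alpha}}\le1/2$ after decreasing $\delta_0$. The proof of Lemma~\ref{l2}(a) and Eqs.~(\ref{T}--\ref{S4}) also apply to the complex parametrization $\xi=(1+h)x$, with $s=-1$, $\sigma=-1-2\alpha$ and $M\le C(1+\|h\|_{H^{5/2}})$. Since $|\Tr f(K)|\le C\|K\|_4^4$, the functional $\mathcal E$ is holomorphic on $\{h\in H^{5/2}\mid\|h\|_{C^{1,\alpha}}<\delta_0\}$, with
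\begin{equation}\label{tame}
|\mathcal E(h)|\le C\bigl(1+\|h\|_{H^{5/2}}^2\bigr)\;.
\end{equation}

For real $h$ we claim that $E_C(h)=\mathcal E(h)$. Let $r_0$ be the radius of $\Omega_0$. The operator $K^{S_1}$ is the sum of $(-K^\Sigma)\oplus K^{\p\Omega_0}$ and of an off-diagonal part $Y$ with $\|Y\|_2\le Cr_0^{-1}\e^{-yr_0/2}$. For large $r_0$ we thus have $\|K^{S_1}\|\le2/3$, and (\ref{W}) extends by analyticity to all $\mu>0$. So $W-\p_\mu^3\Psi_2^\Sigma$ is of the form (\ref{rule}), with
\[
-2\Xi=\Tr f(K^{S_1})-\Tr f(K^{\p\Omega_0})+\Tr Y^2=\Tr f(K^\Sigma)+O(\|Y\|_2)\;.
\]
Here we used that $\sup_y\|K^{\p\Omega_0}\|_4$ does not depend on $r_0$, by scaling. Hence $E(\Sigma,\Omega_0)=\mathcal E(h)+O(r_0^{-2})$, which proves the claim.

\step{The second variation.} Let
\[
\mathcal G(h)=\mathcal E(h)+\frac{\mathcal E(0)}{4\pi}|\Omega(h)|\;,\qquad|\Omega(h)|=\frac13\int_{\Sp}(1+h)^3\;.
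\]
On spheres of radius $r$ it equals $\mathcal E(0)(r^{-1}+r^3/3)$. Together with rotation invariance, this shows that $h=0$ is a critical point. We apply Cauchy's estimate to $z\mapsto\mathcal G(zh)$ on the disk of radius $\delta_0/(2\|h\|_{C^{1,\alpha}})$. By (\ref{tame}) and $\|h\|_{C^{1,\alpha}}\le C\|h\|_{H^{5/2}}$,
\begin{equation}\label{tay}
\mathcal G(h)=\mathcal G(0)+\tfrac12\langle h,Qh\rangle+O\bigl(\|h\|_{C^{1,\alpha}}\|h\|_{H^{5/2}}^2\bigr)\;.
\end{equation}
The Hessian $Q$ acts on spherical harmonics of degree $\ell$ as a number $Q_\ell=O((1+\ell)^5)$. Dilations, translations and the Appendix give, respectively,
\begin{equation}\label{low}
Q_0=\mathcal E(0)/\pi>0\;,\qquad Q_1=0\;,\qquad Q_2>0\;.
\end{equation}

\begin{lemma}\label{l4}
If $h_1,h_2\ge0$ are smooth with disjoint supports, then $\langle h_1,Qh_2\rangle\le0$.
\end{lemma}

\pf We adapt the determinant formula for the interaction of disjoint bodies \cite{KK,SW}. Let $D_1,D_2\subset D$ be bounded smooth domains such that the sets $D\setminus D_i$ have disjoint closures, and let $D_{12}=D_1\cap D_2$. Let $\mathcal V,\mathcal V_i,\mathcal V_{12}$ be the corresponding spaces $H_0(\rot)$ and $R,R_i,R_{12}$ the resolvents at $-\mu$, all extended by zero to $D$. We also view $R$ as a map $\mathcal V^*\to\mathcal V$.

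Let $\pi_i:\mathcal V\to\mathcal V/\mathcal V_i$ be the quotient maps. Choose smooth cutoffs $\eta_i$ with disjoint supports, equal to $1$ near $\overline{D\setminus D_i}$. Then $\pi_i\eta_j=\delta_{ij}\pi_i$. It follows that $\pi=(\pi_1,\pi_2)$ is onto, with kernel $\mathcal V_1\cap\mathcal V_2=\mathcal V_{12}$. The block operator $N=\pi R\pi^*$ and its diagonal part $N_d$ are positive and invertible, with inverses $O(\mu)$ for large $\mu$, and
\[
R_{12}-R_1-R_2+R=-R\pi^*(N^{-1}-N_d^{-1})\pi R\;.
\]
Off the support of $\eta_2$, a field in the range of $R\eta_2$ solves $\rot\rot u+\mu u=0$, and hence $\dive u=0$. By the exponentially weighted energy estimate and elliptic regularity up to $\p D$, it is $O(\e^{-cy})$ in every Sobolev norm near the support of $\eta_1$. Thus $N_{12}=\pi_1\eta_1R\eta_2\pi_2^*$ is trace class, and it decays exponentially in trace norm together with its derivatives. The same decay holds for
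\[
\Xi=\log\det(N_d^{-1}N)=\log\det\bigl(1-N_{11}^{-1/2}N_{12}N_{22}^{-1}N_{21}N_{11}^{-1/2}\bigr)\le0\;.
\]
Since $N'=-\pi R^2\pi^*$ and $\Tr N_d^{-1}(N-N_d)'=0$,
\[
\p_\mu\Xi=\Tr(N^{-1}-N_d^{-1})N'=\Tr(R_{12}-R_1-R_2+R)\;.
\]
So $\p_\mu^3(\mu\p_\mu\Xi)$ is the corresponding alternating sum of the four series $\sum6\omega^2(\omega^2+\mu)^{-4}$. It is bounded near $\mu=0$, which gives the behavior at $0$ required in (\ref{rule}).

For small $h_i$ we apply this to the interiors, $D=\Omega(h_1+h_2)$, $D_i=\Omega(h_i)$, and to the exteriors, $D=\Omega_0\setminus\overline{\Omega(0)}$, $D_i=\Omega_0\setminus\overline{\Omega(h_i)}$. By (\ref{rule}), after letting $\Omega_0\uparrow\R^3$,
\[
\mathcal E(h_1+h_2)-\mathcal E(h_1)-\mathcal E(h_2)+\mathcal E(0)\le0\;.
\]
The same combination of the volumes vanishes, and the claim follows from (\ref{tay}).\eop

Let $e_3$ be the north pole and let $g\ge0$ be smooth. If $g$ vanishes near $e_3$, Lemma~\ref{l4} gives $(Qg)(e_3)\le0$. This remains true if $g$ only vanishes to sixth order at $e_3$. Indeed, cutting $g$ off at distance $r$ from $e_3$ changes it by $O(r^{1/2})$ in $H^{13/2}$, and $Q$ maps that space into $H^{3/2}\subset C(\Sp)$.

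Set $\Lambda=\ell(\ell+1)$. The second order Taylor polynomial at $t=1$ of the Legendre polynomial $P_\ell(t)$ is
\begin{align*}
T_\ell(t)&=1-\frac\Lambda2(1-t)+\frac{\Lambda(\Lambda-2)}{16}(1-t)^2\\
&=\frac{(\Lambda-2)(\Lambda-6)}{12}P_0(t)-\frac{\Lambda(\Lambda-6)}8P_1(t)+\frac{\Lambda(\Lambda-2)}{24}P_2(t)\;.
\end{align*}
Since $P_\ell''\le P_\ell''(1)$ on $[-1,1]$, the function $g=(T_\ell-P_\ell)(x_3)$ is non-negative. It vanishes to sixth order at $e_3$. Therefore, by (\ref{low}),
\begin{equation}\label{all}
Q_\ell\ge\frac{(\Lambda-2)(\Lambda-6)}{12}Q_0+\frac{\Lambda(\Lambda-2)}{24}Q_2>0\;,\qquad(\ell\ge2)\;.
\end{equation}

\step{Large $\ell$ and conclusion.} The estimates leading to (\ref{tame}), now with $\alpha=2/5$, $s=-4/5$, $\sigma=-8/5$, show that $\mathcal G-\frac{15}{64\pi^3}I(-1)$ is holomorphic and bounded near $0$ in $H^{12/5}$. It therefore contributes $O(\ell^{24/5})$ to $Q_\ell$.

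The quantity $\rho(a+b)$ vanishes for $h=0$. For two points with arc lengths $t$ and $t+\theta$ on a great circle, its linearization is
\[
(1+\cos\theta)\bigl(h(t+\theta)-h(t)\bigr)-\sin\theta\,\bigl(\dot h(t+\theta)+\dot h(t)\bigr)\;.
\]
The Hessian of $I(-1)$ is twice the integral of its square against $\rho^{-7}$. It is thus the average over great circles of $\sum_m\gamma_m|h_m|^2$, where $h_m$ are the Fourier coefficients of $h$ on the circle and $\gamma_m\ge0$. The range $1\le|m|\theta\le2$ alone gives $\gamma_m\ge c|m|^5-C$. For a spherical harmonic of degree $\ell$ and mean square $1$, the averages of $\sum|h_m|^2$ and of $\sum m^2|h_m|^2$ are $1$ and $\Lambda/2$. By Jensen's inequality the Hessian is at least $c(\Lambda/2)^{5/2}-C$. Together with (\ref{all}) we obtain
\[
Q_\ell\ge c\,\ell^5\;,\qquad(\ell\ge2)\;.
\]
The constraints on volume and barycenter imply that the components of $h$ of degrees $0$ and $1$ are $O(\|h\|_{L^2}^2)$, and that $\mathcal G(h)-\mathcal G(0)=E_C(h)-E_C(0)$. Theorem~\ref{t2} now follows from (\ref{tay}).

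\appendix
\section{Appendix}

Here we establish the three facts used in Sect.~\ref{sphere}. Primes on functions now denote derivatives with respect to their argument, and $\vt=y\,\ud/\ud y$.

\step{The sphere.} For $\ell\ge1$ and $\nu=\ell+\frac12$, let $u=u_\ell=\mathrm I_\nu(y)\mathrm K_\nu(y)$ be the product of modified Bessel functions. It is the eigenvalue of the single layer operator $(G\iota)|_{\Sp}$ on spherical harmonics $Y_{\ell m}$, and as such it is positive, decreasing and convex in $\mu$. We set, omitting the index $\ell$,
\[
\lambda=(yu)'\;,\qquad v=-\vt u=u-\lambda\;,\qquad d=-\vt\lambda\;.
\]
The operator $K$ has the eigenvalue $\lambda_\ell$ on $\nabla Y_{\ell m}$ and $-\lambda_\ell$ on $x\times\nabla Y_{\ell m}$, cf.~\cite{BD2,MDS}. The latter holds because the components of $x\times\nabla Y_{\ell m}$ are harmonics of degree $\ell$. The former follows because $K$ anticommutes with $x\times{}$, see (\ref{Kt}) below.

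Bessel's equation, the Wronskian and the recurrence relations give
\begin{gather}
y^2\lambda''=4(y^2+\Lambda)\lambda-4\Lambda u\;,\label{a1}\\
4(y^2+\Lambda)u^2+\lambda^2=1-2ud\;,\label{a2}\\
y^2(u_{\ell\pm1}-u)=(\pm\nu\vt-\tfrac12\vt^2)u\;.\label{a3}
\end{gather}
We have $\lambda(0)=1/(2\ell+1)$, $\lambda'(0)=0$, and $\lambda,\lambda'\to0$, $yu\to\frac12$ at infinity. By (\ref{a1}), $\lambda$ has no negative minimum. By its consequence $(y^3\lambda'')'=4(y^3+\Lambda y)\lambda'+12y^2\lambda$, the function $\lambda'$ has no positive maximum. So $yu$ is increasing and concave, as is known \cite{H}. Convexity in $\mu$ means $(\vt^2-2\vt)u\ge0$, where $\vt^2u=v-d$. Altogether,
\begin{equation}\label{a4}
0\le\lambda\le\min(u,\tfrac13)\;,\qquad0\le d\le3v\;.
\end{equation}
In particular $\|K\|\le1/3$. By (\ref{a3}), the quantities $w_\ell=y^2(u_{\ell-1}-u_\ell)$ satisfy $w_\ell=\ell v+d/2$ and $w_{\ell+1}=(\ell+1)v-d/2$. Hence
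\begin{equation}\label{a5}
\ell v_\ell\le w_\ell\le(\ell+\tfrac32)v_\ell\;,\qquad(\ell-\tfrac12)v_\ell\le w_{\ell+1}\le(\ell+1)v_\ell\;.
\end{equation}
It follows that $v_{\ell+1}\le v_\ell$ for $\ell\ge1$, and $v_{\ell-1}\le3v_\ell$ for $\ell\ge3$.

For $|t|\le1/3$ we have $0\le f''(t)\le\kappa t^2$ with $\kappa=117/16$, and so $f(t)\le\kappa t^4/12$. With $g=yu$ as the variable of integration, (\ref{a2}) gives
\[
\int_0^\infty\lambda u^3\ud y\le(4\Lambda)^{-3/2}\int_0^{1/2}(1-4g^2)^{3/2}\ud g=\frac{3\pi}{256}\Lambda^{-3/2}\;.
\]
Since $(2\ell+1)\Lambda^{-1/2}\le3/\sqrt2$ and $\sum_\ell\Lambda^{-1}=1$,
\begin{equation}\label{a6}
\Theta:=\kappa\sum_{\ell=1}^\infty(2\ell+1)\int_0^\infty\lambda u^3\ud y\le\frac{117}{16}\cdot\frac{9\pi}{256\sqrt2}<0.572\;.
\end{equation}
On the unit sphere $a=-b=\rho/2$ and $|n-n'|=\rho$, so the first term of (\ref{cE}) is $5/(32\pi)$, in agreement with \cite{Kl}. Therefore
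\[
\mathcal E(0)\ge\frac5{32\pi}-\frac\Theta{24\pi}>0.042\;.
\]

\step{Spheroids.} Let $B=\operatorname{diag}(-\frac12,-\frac12,1)$. The spheroids $\e^{tB}\Sp$ have fixed volume and initial normal velocity $P_2(x_3)$. Thus $Q_2$ has the sign of $\ddot{\mathcal E}$, where dots denote derivatives at $t=0$. For any radial function $\phi$, the average over the directions of $z$ satisfies
\begin{equation}\label{av}
\Bigl\langle\frac{\ud^2}{\ud t^2}\phi(|\e^{tB}z|)\Big|_{t=0}\Bigr\rangle=\frac15\,\rho\p_\rho(\rho\p_\rho+3)\phi(\rho)\;,\qquad(\rho=|z|)\;.
\end{equation}
The vector surface element transforms with $\e^{-tB}$, so $\rho a\,\ud x$ and $\rho b\,\ud x'$ do not depend on $t$. By (\ref{z2}) and rotation invariance, $\zeta_2(s)$ is multiplied by $\langle|\e^{tB}e|^{s-6}\rangle$. Taking $\phi=\rho^{-7}$ in (\ref{av}) we find
\begin{equation}\label{dd}
\ddot{\mathcal E}=\frac1{20\pi}\Bigl(\frac{35}2-\mathcal N\Bigr)\;,\qquad
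\mathcal N=5\int_0^\infty\frac{\ud^2}{\ud t^2}\Tr f(K)\Big|_{t=0}\ud y\;.
\end{equation}
We shall show that $\mathcal N\le30\,\Theta$.

Transforming the measures $j\,\ud x$ with $\e^{tB}$, we see from (\ref{K}) that $K$ is similar to the self-adjoint operator on tangential fields of $\Sp$ with kernel
\begin{equation}\label{Kt}
K_t(x,x')=\varphi\bigl(|\e^{tB}(x-x')|\bigr)\,\rho^2\,(1-2e\otimes e)\;.
\end{equation}
In an eigenbasis of $K_0$, with eigenvalues $\kappa_i$,
\begin{equation}\label{pert}
\frac{\ud^2}{\ud t^2}\Tr f(K_t)\Big|_{t=0}=\Tr f'(K_0)\ddot K+\sum_{i,j}\frac{f'(\kappa_i)-f'(\kappa_j)}{\kappa_i-\kappa_j}\,|\dot K_{ij}|^2\;.
\end{equation}
In the first term $\ddot K$ may be averaged over rotations. By (\ref{av}) and $\rho\p_\rho\varphi=(\vt-3)\varphi$, the average is $\frac15\vt(\vt-3)K_0$. Each eigenvalue $\pm\lambda$ thus contributes to $\mathcal N$ the amount
\begin{equation}\label{first}
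\int_0^\infty f'(\lambda)\,\vt(\vt-3)\lambda\,\ud y=\int_0^\infty\bigl(4f(\lambda)-f''(\lambda)d^2\bigr)\ud y\le\frac\kappa3\int_0^\infty\lambda^4\ud y\;.
\end{equation}

To compute $\dot K$ we use $\rho^{-1}\p_\rho\varphi=-\int_y^\infty y\varphi\,\ud y$ and $z\cdot Bz=\frac32z_3^2-\frac12|z|^2$. They show that $\dot K$ is $-\frac32[x_3,[x_3,L]]$ minus its average over rotations, where $L=\int_y^\infty yK_0\,\ud y$. By (\ref{a1}) and (\ref{a3}), the eigenvalues $\pm L_\ell$ of $L$ satisfy
\[
L_\ell=(\nu^2-\tfrac14\vt^2)u\;,\qquad L_{\ell\pm1}-L_\ell=(1-\vt)(\pm\nu-\tfrac12\vt)u\;.
\]
All these operators preserve $m$. In the basis of the normalized fields $\nabla Y_{\ell m}$, $x\times\nabla Y_{\ell m}$, the diagonal blocks of $L$ and of $x_3$ are $L_\ell\sigma_3$ and, up to a fixed sign, $(m/\Lambda)\sigma_2$, where $\sigma_i$ are the Pauli matrices. The remaining blocks of $x_3$ connect $\ell-1$ and $\ell$. They are the scalars $c_\ell$ with
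\[
c_\ell^2=\frac{(\ell^2-1)(\ell^2-m^2)}{\ell^2(4\ell^2-1)}\;.
\]
Up to phases, the blocks of $[x_3,[x_3,L]]$ are therefore
\begin{align*}
(\ell,\ell):\quad&\Bigl(2c_{\ell+1}^2(L_\ell-L_{\ell+1})+2c_\ell^2(L_\ell-L_{\ell-1})+\frac{4m^2}{\Lambda^2}L_\ell\Bigr)\sigma_3\\
&\qquad=\Bigl(\frac{4m^2}{4\Lambda-3}\,\tilde u+\text{terms independent of }m\Bigr)\sigma_3\;,\\
(\ell,\ell-1):\quad&\frac{4mc_\ell}{\ell(\ell^2-1)}\bigl((\ell-\tfrac12)L_\ell-(\ell+\tfrac12)L_{\ell-1}\bigr)\sigma_1=\frac{4mc_\ell}{\ell^2-1}\,w_\ell\,\sigma_1\;,\\
(\ell+1,\ell-1):\quad&c_{\ell+1}c_\ell(L_{\ell+1}-2L_\ell+L_{\ell-1})\sigma_3=c_{\ell+1}c_\ell(2v-d)\sigma_3\;,
\end{align*}
where $\tilde u=3u-\frac12(1-3/\Lambda)d$, and $\ell\ge2$ in the last two lines. The sums over $m$ which occur are
\begin{gather*}
\sum_m\Bigl(m^2-\frac\Lambda3\Bigr)^2=\frac{(2\ell+1)\Lambda(4\Lambda-3)}{45}\;,\\
\sum_mm^2c_\ell^2=\frac{(\ell^2-1)^2}{15\ell}\;,\qquad\sum_mc_{\ell+1}^2c_\ell^2=\frac{2(\Lambda-2)}{15(2\ell+1)}\;.
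\end{gather*}
For each of the two polarizations, the result is
\begin{center}
\renewcommand{\arraystretch}{2}
\begin{tabular}{c|cc}
block & $5\sum_m|\dot K_{ij}|^2$ & signs of $\kappa_i,\kappa_j$\\\hline
$(\ell,\ell)$ & $(2\ell+1)\dfrac{4\Lambda}{4\Lambda-3}\,\tilde u^2$ & equal\\
$(\ell,\ell-1)$ & $\dfrac{12}\ell\,w_\ell^2$ & opposite\\
$(\ell+1,\ell-1)$ & $\dfrac{3(\Lambda-2)}{2(2\ell+1)}\,(2v-d)^2$ & equal
\end{tabular}
\end{center}

The divided difference in (\ref{pert}) is at most $\frac\kappa3(\kappa_i^2+\kappa_i\kappa_j+\kappa_j^2)$. This is bounded by $\frac\kappa2(\kappa_i^2+\kappa_j^2)$, and by $\frac\kappa3(\kappa_i^2+\kappa_j^2)$ if the signs are opposite. Using also (\ref{first}) and $|2v-d|\le2v$, we arrive at
\[
\mathcal N\le2\kappa\sum_{\ell=1}^\infty(2\ell+1)\int_0^\infty\lambda^2\beta_\ell\,\ud y\;,
\]
where
\begin{align*}
\beta_\ell={}&\Bigl(\frac{\lambda^2}3+\frac{4\Lambda}{4\Lambda-3}\,\tilde u^2\Bigr)+\frac8{2\ell+1}\Bigl(\frac{w_\ell^2}\ell+\frac{w_{\ell+1}^2}{\ell+1}\Bigr)\\
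&+\frac6{2\ell+1}\Bigl(\frac{\ell(\ell+3)}{2\ell+3}\,v_{\ell+1}^2+\frac{(\ell-2)(\ell+1)}{2\ell-1}\,v_{\ell-1}^2\Bigr)\;,
\end{align*}
the terms containing $w_\ell$ and $v_{\ell-1}$ being absent for $\ell=1$.

We estimate the three groups of terms by (\ref{a4}), (\ref{a5}). The first is at most $\frac13u^2+\frac85(3u+\frac34v)^2$ for $\ell=1$ and $(\frac13+\frac{72}7)u^2$ for $\ell\ge2$, hence at most $15u^2+8uv+v^2$. The second is at most $\frac{16}3v^2$ for $\ell=1$, and at most
\[
\Bigl(8+\frac{24+18/\ell}{2\ell+1}\Bigr)v^2\le15v^2
\]
for $\ell\ge2$. The third is at most $(2+\frac32\cdot9)v^2$. Thus $\beta_\ell\le15u^2+8uv+32v^2$. With $p=\lambda/u\in[0,1]$ and $v=(1-p)u$ this gives
\[
\lambda\beta_\ell\le u^3\bigl(15p+(1-p)(40p-32p^2)\bigr)\le15u^3\;,
\]
because $40p-32p^2\le\frac{25}2$. By (\ref{a6}),
\[
\mathcal N\le30\,\Theta<17.2<\tfrac{35}2\;,
\]
and (\ref{dd}) shows that $Q_2>0$.

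\begin{thebibliography}{99}
\bibitem{BD1} R. Balian, B. Duplantier, Electromagnetic waves near perfect conductors. I. Multiple scattering expansions. Distribution of modes, Ann. Phys. {\bf 104} (1977), 300.
\bibitem{BD2} R. Balian, B. Duplantier, Electromagnetic waves near perfect conductors. II. Casimir effect, Ann. Phys. {\bf 112} (1978), 165.
\bibitem{BD3} R. Balian, B. Duplantier, Geometry of the Casimir effect, arXiv:quant-ph/0408124.
\bibitem{BGH} F. Bernasconi, G.M. Graf, D. Hasler, The heat kernel expansion for the electromagnetic field in a cavity, Ann. Henri Poincar\'e {\bf 4} (2003), 1001.
\bibitem{B} T.H. Boyer, Quantum electromagnetic zero-point energy of a conducting spherical shell and the Casimir model for a charged particle, Phys. Rev. {\bf 174} (1968), 1764.
\bibitem{F} B. Fuglede, Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$, Trans. Amer. Math. Soc. {\bf 314} (1989), 619.
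\bibitem{H} P. Hartman, On the products of solutions of second order disconjugate differential equations and the Whittaker differential equation, SIAM J. Math. Anal. {\bf 8} (1977), 558.
\bibitem{KK} O. Kenneth, I. Klich, Casimir forces in a T-operator approach, Phys. Rev. B {\bf 78} (2008), 014103.
\bibitem{KS} A.R. Kitson, A.I. Signal, The Casimir effect in spheroidal geometries, arXiv:1011.4055.
\bibitem{Kl} I. Klich, Casimir energy of a conducting sphere and of a dilute dielectric ball, Phys. Rev. D {\bf 61} (2000), 025004.
\bibitem{MDS} K.A. Milton, L.L. DeRaad, J. Schwinger, Casimir self-stress on a perfectly conducting spherical shell, Ann. Phys. {\bf 115} (1978), 388.
\bibitem{N} J.-C. N\'ed\'elec, {\it Acoustic and Electromagnetic Equations}, Springer, 2001.
\bibitem{NPD} V.V. Nesterenko, I.G. Pirozhenko, J. Dittrich, Non-smoothness of the boundary and the relevant heat kernel coefficients, Class. Quantum Grav. {\bf 20} (2003), 431.
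\bibitem{SZ} H.F. Smith, M. Zworski, Heat traces and existence of scattering resonances for bounded potentials, Ann. Inst. Fourier {\bf 66} (2016), 455.
\bibitem{SK} J.P. Straley, E.B. Kolomeisky, Casimir energy of smooth compact surfaces, arXiv:1403.3453.
\bibitem{SWK} J.P. Straley, G.A. White, E.B. Kolomeisky, Casimir energy of a cylindrical shell of elliptical cross section, Phys. Rev. A {\bf 87} (2013), 022503.
\bibitem{SW} A. Strohmaier, A. Waters, The relative trace formula in electromagnetic scattering and boundary layer operators, arXiv:2111.15331.
\end{thebibliography}

\end{document}
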